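\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wX}{\widetilde{X}}

\title{Counting ortho-integral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact hyperbolic surface with geodesic boundary is ortho-integral (OI) if the hyperbolic cosine of the length of each orthogeodesic is an integer. Doan and Le proved that each signature $(g,n)$ carries finitely many OI surfaces. We give an asymptotic formula for their number, uniformly for $n=O(\log g)$, and show that it is $g^{2g}e^{\Theta(g+n)}$ in general. The number of OI surfaces of area $2\pi k$ is asymptotic to $(12k/e)^k/(2\sqrt{\pi k})$. The double of every OI surface is arithmetic, almost every OI surface is tiled by regular right-angled hexagons, and the asymptotic formulas also count oriented commensurability classes.
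\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact hyperbolic surface with nonempty geodesic boundary. An \emph{orthogeodesic} of $X$ is a geodesic arc that is perpendicular to $\partial X$ at its two ends. The lengths of these arcs determine the length of $\partial X$, by an identity of Basmajian \cite{Bas}, and the area of $X$, by an identity of Bridgeman \cite{Bri}. Masai and McShane \cite{MM} showed that, on a given topological surface, they determine the metric up to finitely many choices. Doan \cite{Doan} found a recursion for the hyperbolic cosines of these lengths, and with it the first examples of the following phenomenon.

\begin{defi}[\cite{Doan}]
The surface $X$ is \emph{ortho-integral (OI)} if $\cosh\ell(\eta)\in\mathbb{Z}$ for each orthogeodesic $\eta$ of $X$.
\end{defi}

Let $N(g,n)$ be the number of oriented OI surfaces of genus $g$ with $n\geq1$ boundary components, up to orientation-preserving isometry. The main theorem of Doan and Le \cite[Theorem 1.2]{DL} is that
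\[
0<N(g,n)<\infty .
\]
Their proof of finiteness is a compactness argument in moduli space and does not estimate $N(g,n)$, although they list the OI pairs of pants and one-holed tori. Our main result is an asymptotic formula. Throughout, $k=2g-2+n$, so that the surfaces have area $2\pi k$.

\begin{thm}\label{thm:main}
Fix $K>0$ and put $\tau=\frac12\log(48k)$. As $k\to\infty$, uniformly for $1\le n\le K\log k$,
\[
N(g,n)\sim\frac{1}{2\sqrt3\,\pi k}\Bigl(\frac{12k}{e}\Bigr)^{k}\,\frac{\tau^n}{n!}\,\frac{\Gamma\bigl(1+\frac{n}{2\tau}\bigr)}{\Gamma\bigl(1+\frac n\tau\bigr)} .
\]
In particular, for fixed $n\geq1$ and $g\to\infty$,
\[
N(g,n)\sim\frac{(12\,g\log g)^n}{2304\sqrt3\,\pi\,n!\,g^3}\Bigl(\frac{24g}{e}\Bigr)^{2g}.
\]
\end{thm}

We also count by area, with no restriction on the signature.

\begin{thm}\label{thm:area}
The number of oriented OI surfaces of area $2\pi k$ is asymptotic to
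\[
\frac{1}{2\sqrt{\pi k}}\Bigl(\frac{12k}{e}\Bigr)^k .
\]
\end{thm}

Summing the formula of Theorem~\ref{thm:main} over $n\le\log k$ with $n\equiv k\pmod 2$ gives the same answer. So the range of that theorem contains almost all OI surfaces. Outside this range we do not obtain an asymptotic formula, but we determine $N(g,n)$ up to an exponential factor.

\begin{thm}\label{thm:uniform}
There is an absolute constant $C$ such that, for all $g\ge0$ and $n\geq1$ with $k\geq2$,
\[
k^{-C}\,4^k\,g^{2g}\le N(g,n)\le C^k\,g^{2g}\qquad(0^0=1).
\]
\end{thm}

Doan and Le checked that the doubles of the OI pairs of pants and one-holed tori are arithmetic, and proposed arithmeticity in general as another route to finiteness. Our first step confirms this.

\begin{thm}\label{thm:double}
The double of every OI surface is arithmetic, with invariant trace field $\mathbb{Q}$.
\end{thm}

The proof is short, and is close to the proofs that superintegral sphere packings have arithmetic supergroups \cite{KN,KK}. Arithmeticity alone does not give the right order of growth. By Belolipetsky, Gelander, Lubotzky and Shalev \cite{BGLS}, there are $k^{(2+o(1))k}$ arithmetic surfaces with the genus of the double, which is roughly the square of the number in Theorem~\ref{thm:area}.

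Our second step shows that a single arithmetic group accounts for almost all OI surfaces. Call a surface \emph{hexagonal} if it can be tiled, side to side, by regular right-angled hexagons. Call it \emph{primitive} if every orientation-preserving isometry of its universal cover is a deck transformation.

\begin{thm}\label{thm:typical}
Every hexagonal surface with nonempty geodesic boundary is OI. All but at most $(8k/e)^ke^{o(k)}$ of the OI surfaces of area $2\pi k$ are hexagonal and primitive.
\end{thm}

Two primitive surfaces with a common oriented finite cover are isometric. Hence the formulas of Theorems~\ref{thm:main} and~\ref{thm:area} also count the oriented commensurability classes of the surfaces in question. This sharpens \cite[Theorem 1.4]{DL}, which states that there are infinitely many classes. Forgetting the orientation changes any of our counts by a factor of at most two.

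The last and main step is to count hexagonal surfaces. Closed ones are covers of the $(2,4,6)$ triangle orbifold, and can be counted with characters of symmetric groups as in \cite{LiSh,MSP}. A geodesic boundary, however, is not a condition on cycle types. Magee and Puder \cite{MP} use characters to count the covers of a closed surface that contain a fixed subsurface. Here the boundary typically has length about $\sqrt k$, and we must control every length up to order $k$. We do this with Lemma~\ref{lem:key}, which bounds a recoupling coefficient of the symmetric group by a ratio of dimensions. Bounds of this kind have been used to prove entropy inequalities \cite{CSW,ACF}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the results we quote and two counting lemmas. Section~\ref{sec:lattice} attaches a lattice to each OI surface and proves Theorem~\ref{thm:double}. Section~\ref{sec:typical} proves Theorems~\ref{thm:uniform} and~\ref{thm:typical}. Section~\ref{sec:count} counts hexagonal surfaces and proves Theorems~\ref{thm:main} and~\ref{thm:area}.

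\section{Preliminary}\label{sec:prelim}

\subsection{Notations and terminologies}
Surfaces are compact, oriented and hyperbolic, with geodesic boundary. They are connected except in Section~\ref{sec:count}, and their boundary components are not labelled. We write $X=\wX/\Delta$, where $\wX\subset\HH$ is convex and $\Delta$ is the deck group. The letter $C$ denotes a constant that may change from line to line, and may depend on $K$ where $K$ is present.

We use the hyperboloid model $\HH\subset\mathbb{R}^{2,1}$. A \emph{unit vector} is a vector $u$ with $\langle u,u\rangle=1$. It determines a geodesic $u^\perp$ and the reflection $r_u(v)=v-2\langle v,u\rangle u$ in it. If $u^\perp$ and $v^\perp$ are ultraparallel, then $|\langle u,v\rangle|$ is the hyperbolic cosine of their distance.

\subsection{Subgroup growth of Fuchsian groups}
For a Fuchsian group $\Pi$ of finite covolume $2\pi\mu(\Pi)$, let $s_M(\Pi)$ be the number of its subgroups of index $M$.

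\begin{thm}\label{thm:growth}
\begin{itemize}
\item[(i)] \cite[Theorem 1.7]{BGLS} There is an absolute constant $c$ such that $s_M(\Pi)\le(cM)^{\mu(\Pi)M}$ for all $\Pi$ and $M$.
\item[(ii)] \cite[Theorem A]{MSP} For fixed $\Pi$, we have $s_M(\Pi)\le(M/e)^{\mu(\Pi)M}e^{o(M)}$.
\end{itemize}
\end{thm}

\subsection{Characters of symmetric groups}
For a partition $\lambda\vdash M$, let $V_\lambda$ be the corresponding irreducible unitary representation of $S_M$, with character $\chi_\lambda$ and dimension $d_\lambda$. We write $c^\lambda_{\alpha\theta}$ for the Littlewood--Richardson coefficients, and $\chi_\lambda[m]$ for the value of $\chi_\lambda$ on a permutation all of whose cycles have length $m$.

\begin{thm}\label{thm:char}
\begin{itemize}
\item[(i)] \cite{LaSh} For each $m$ and $\epsilon>0$ there is $C$ such that $|\chi_\lambda[m]|\le C d_\lambda^{1/m+\epsilon}$ whenever $m$ divides $M$ and $\lambda\vdash M$.
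\item[(ii)] \cite[Theorem 1.1]{LiSh} For each $\epsilon>0$, the sum of $d_\lambda^{-\epsilon}$ over the $\lambda\vdash M$ with $d_\lambda>1$ tends to $0$ as $M\to\infty$.
\end{itemize}
\end{thm}

\subsection{Maps and permutations}
The following bound is standard. Kahn and Markovi\'c \cite{KM} use a similar one to count surface subgroups.

\begin{lem}\label{lem:maps}
There are at most $C^mg^{2g}$ rooted maps with at most $m$ edges on the closed oriented surface of genus $g$.
\end{lem}

\begin{proof}
Choose a spanning tree of the map, and a spanning tree of the dual map that does not cross it. Exactly $2g$ edges are used by neither. Deleting the edges crossed by the dual tree leaves a map with one face. This map is a plane tree with $4g$ additional half-edges, which are paired in one of at most $(4g)^{2g}$ ways. The deleted edges are noncrossing chords of the face. The decorated tree, the chords and the root can be chosen in at most $C^m$ ways, and $2g\le m$.
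\end{proof}

Let $p_b(n)$ be the proportion of the elements of $S_b$ that have exactly $n$ cycles.

\begin{lem}\label{lem:sum}
Fix $a>0$. If $\tau\to\infty$, $n\geq1$, and $r=n/\tau$ stays bounded, then
\[
\sum_{b\ \mathrm{even}}p_b(n)\exp\bigl(-ab^2e^{-2\tau}\bigr)\sim\frac{a^{-r/2}}{2}\,\frac{\tau^n}{n!}\,\frac{\Gamma(1+r/2)}{\Gamma(1+r)} .
\]
\end{lem}

\begin{proof}
The sum $F_n(B)=\sum_{b\le B}p_b(n)$ is the coefficient of $t^n$ in $\prod_{1\le i\le B}(1+t/i)$. So $F_n(B)\le(1+\log B)^n/n!$ for $B\geq1$. The asymptotics of the Stirling numbers of the first kind \cite{Hwang} state that
\[
F_n(B)\sim\frac{(\log B)^n}{n!\,\Gamma(1+n/\log B)}\qquad\text{uniformly for }n=O(\log B).
\]
Put $w=\tau^n/n!$ and $B=ue^\tau$. Then $F_n(B)\le w\,(e\max\{u,1\})^r$ for all $u>0$, and $F_n(B)\sim wu^r/\Gamma(1+r)$ for fixed $u$.

Since $p_0(n)=0$ and $(b+1)p_{b+1}(n)=b\,p_b(n)+p_b(n-1)$, we have
\[
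\Bigl|\sum_{b\le B}(-1)^bp_b(n)\Bigr|\le\sum_{b\le B}|p_{b+1}(n)-p_b(n)|\le\sum_{b\le B}\frac{p_b(n)+p_b(n-1)}{b+1}.
\]
Splitting the last sum at $b=e^{\sqrt\tau}$ and using the upper bounds for $F_n$ and $F_{n-1}$ shows that it is $o(w)$ for fixed $u$. So the part $F_n^{\mathrm{ev}}(B)$ of $F_n(B)$ that comes from even $b$ is asymptotic to $F_n(B)/2$. The sum in the lemma equals $\int_0^\infty F^{\mathrm{ev}}_n(ue^\tau)\,2au\,e^{-au^2}du$, and dominated convergence finishes the proof.
\end{proof}

\section{Ortho-integral surfaces and integral lattices}\label{sec:lattice}

\subsection{Arithmeticity of the double}
A lattice $L\subset\mathbb{R}^{2,1}$ of rank three is \emph{integral} if $\langle L,L\rangle\subset\mathbb{Z}$, that is, if $L$ is contained in its dual $L^*$. Let $G_L$ be the discrete group of isometries of $\HH$ that preserve $L$, and let $G_L^+$ be its orientation-preserving subgroup. The \emph{walls} of $L$ are the geodesics $u^\perp$ with $u$ a unit vector of $L$. For such $u$ we have $r_u\in G_L$.

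\begin{defi}
An integral lattice $L$ is \emph{admissible} if it has a wall and $G_L$ is cocompact. In this case we put $\mu(L)=\mu(G_L^+)$. For a surface $X$, we let $L(X)$ be the $\mathbb{Z}$-span of the outward unit normals of the boundary lines of $\wX$.
\end{defi}

\begin{prop}\label{prop:lattice}
If $X$ is OI, then $L=L(X)$ is an admissible lattice, $\Delta<G_L^+$, and the double of $X$ is $\HH/\Pi$ for a subgroup $\Pi$ of finite index in $G_L^+$.
\end{prop}

\begin{proof}
The common perpendicular of two boundary lines of $\wX$ projects to an orthogeodesic. So all inner products of the normals are integers. If the normals lay in a plane, all boundary lines would be perpendicular to one geodesic. Then one of any three would separate the other two, which is impossible. Hence three normals span an integral lattice $L_0$, and $L_0\subset L\subset L_0^*$. Thus $L$ is an integral lattice.

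The group $\Delta$ permutes the normals, so $\Delta<G_L^+$. The double of $X$ is uniformized by the orientation-preserving subgroup $\Pi$ of the group generated by $\Delta$ and the reflections in the boundary lines. So $\Pi<G_L^+$. Since $\Pi$ is cocompact and $G_L^+$ is discrete, the index is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
The group $G_L^+$ is an arithmetic Fuchsian group over $\mathbb{Q}$, whose quaternion algebra is the even Clifford algebra of $L\otimes\mathbb{Q}$; see \cite[Chapter 10]{MR}. The same then holds for $\Pi$.
\end{proof}

\subsection{Lattices of small covolume}

\begin{lem}\label{lem:small}
Let $L$ be admissible.
\begin{itemize}
\item[(i)] $\mu(L)$ is a positive integer multiple of $1/12$.
\item[(ii)] If $\mu(L)\le1/6$, then every wall contains the centre of a half-turn in $G_L^+$.
\item[(iii)] If $\mu(L)=1/12$, then $G_L$ is the $(2,4,6)$ triangle reflection group, and the walls cut $\HH$ into regular right-angled hexagons.
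\end{itemize}
\end{lem}

\begin{proof}
(i) Elements of $G_L^+$ have integer trace on $L$, so the nontrivial rotations have order $2$, $3$, $4$ or $6$. Now apply the formula for the orbifold Euler characteristic.

(ii) Suppose that the rotation $\rho\in G_L^+$ through $2\pi/m$, $m\geq2$, has its centre on a wall $u^\perp$. Then $\langle u,\rho u\rangle=\cos(2\pi/m)$ is an integer, so
\begin{equation}\label{eq:orders}
m\in\{2,4\}.
\end{equation}
It therefore suffices to find the centre of some rotation on each wall. If $\mu(L)\le 1/6$, then $\HH/G_L^+$ is a sphere with cone points of orders
\[
(2,4,6),\ (3,3,4)\quad\text{or}\quad(2,6,6),\ (3,4,4),\ (3,3,6),\ (2,2,2,3),
\]
according as $\mu(L)=1/12$ or $1/6$. The reflection $r_u$ induces an orientation-reversing involution of this sphere with fixed points, so its fixed set is one circle. In each signature some order occurs an odd number of times, so the circle contains a cone point. Away from the cone points the circle is geodesic, and the image of $u^\perp$ runs along it. Hence this image reaches a cone point.

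(iii) The $(3,3,4)$ group has generators with lifts $P,Q\in\mathrm{SL}_2(\mathbb{R})$ such that $\tr P=\tr Q=1$ and $\tr PQ=\pm\sqrt2$. Then $\tr PQ^{-1}=1\mp\sqrt2$. The trace of this element on $\mathbb{R}^{2,1}$ is $(1\mp\sqrt2)^2-1$, which is irrational. So $G_L^+$ is the $(2,4,6)$ group, and $G_L$ is its normalizer, the reflection group.

Every wall is a mirror of $G_L$, and by \eqref{eq:orders} it avoids the vertices of order $6$. So it consists of triangle sides that join vertices of orders $2$ and $4$. The group $G_L$ is transitive on these sides, so all of them lie on walls. They bound the regular right-angled hexagons formed by the twelve triangles around each vertex of order $6$.
\end{proof}

\begin{lem}\label{lem:hex}
Let $\mathcal T$ be a side-to-side tiling of $\HH$ by regular right-angled hexagons. The unit normals of its lines span an admissible lattice $L_{\mathcal T}$, whose walls are exactly these lines. In particular, every hexagonal surface with nonempty boundary is OI.
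\end{lem}

\begin{proof}
By the formulas for right-angled hexagons and pentagons, the sides of a tile have cosh-length $2$, and opposite sides are at cosh-distance $3$. So the six outward normals of a tile have inner products in $\{1,0,-2,-3\}$, and span an integral lattice. The reflections in the six sides preserve this lattice, so it contains the normals of all lines of $\mathcal T$ and equals $L_{\mathcal T}$. The symmetry group of $\mathcal T$ preserves $L_{\mathcal T}$, so $\mu(L_{\mathcal T})\le1/12$. By Lemma~\ref{lem:small}, there are no further walls.

A tiling of $X$ lifts to $\wX$ and extends to such a tiling $\mathcal T$. The boundary lines of $\wX$ are lines of $\mathcal T$, so their cosh-distances are integers.
\end{proof}

Call an OI surface $X$ \emph{regular} if $\mu(L(X))=1/12$, and \emph{exceptional} otherwise. A regular surface is hexagonal by Lemma~\ref{lem:small}. Its hexagon tiling is unique. Indeed, if $\mathcal T$ comes from any tiling of $X$, then $L(X)\subset L_{\mathcal T}$, so $\mathcal T$ refines the tiling cut out by the walls of $L(X)$ and must equal it.

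\subsection{The number of lattices}

\begin{lem}\label{lem:poly}
For $k\geq2$, the lattices $L(X)$ of the OI surfaces of area $2\pi k$ fall into at most $k^C$ isometry classes. Each of these surfaces has at most $k^C$ hexagon tilings.
\end{lem}

\begin{proof}
Let $\Pi$ be as in Proposition~\ref{prop:lattice}. A nontrivial element of $\Pi$ with translation length $\ell$ has integer trace $1+2\cosh\ell$, so $\ell\geq\arcosh(3/2)$. Fix a point $p$ on a boundary line $u^\perp$ of $\wX$, and let $\rho\geq1$. The disc of radius $\rho$ about $p$ covers some point of the double at least $(\cosh\rho-1)/(2k)$ times. So at least this many elements of $\Pi$ move $p$ by at most $2\rho$. Only $O(\rho)$ of them lie in any one coset of the cyclic stabilizer of $u^\perp$. Hence at least $e^\rho/(Ck\rho)$ translates of $u^\perp$ meet the disc of radius $2\rho$ about $p$.

These translates are lifts of a simple closed geodesic, so they are ultraparallel. They are also walls, so they are at least $\arcosh2$ apart. If their normals lay in a plane, they would have a common perpendicular, and only $O(\rho)$ of them could meet the disc. Taking $\rho$ to be a large multiple of $\log k$, we find three linearly independent unit vectors of $L(X)$ whose inner products have absolute value at most $\cosh4\rho\le k^C$.

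There are at most $k^C$ possible Gram matrices for the lattice $L_0$ that they span, and $|L_0^*/L_0|\le k^C$. Each subgroup of $L_0^*/L_0$ has three generators, so at most $k^C$ integral lattices contain $L_0$. Among them are $L(X)$ and the lattice $L_{\mathcal T}$ of any tiling of $X$. By Lemma~\ref{lem:hex}, $L_{\mathcal T}$ determines $\mathcal T$.
\end{proof}

\section{The structure of a typical OI surface}\label{sec:typical}

\subsection{Bounds for every signature}
Fix an admissible lattice $L$, and write $G=G_L$ and $\mu=\mu(L)$. Since $G$ contains a reflection, an OI surface $X$ whose lattice is isometric to $L$ can be positioned, preserving orientation, so that $L(X)=L$.

Consider the Dirichlet tessellation of $\HH$ by the $G$-orbit of a point with trivial stabilizer. Its vertices are the points that lie in at least three cells. A \emph{flag} is a cell together with one of its sides. Each wall is a mirror of $G$, and so is a union of edges. Therefore $X$ is divided into $2k/\mu\le24k$ cells, and each vertex has valence at least three in $X$. By Euler's formula, $X$ has at most $3(24k+k)=75k$ edges, and hence at most $150k$ flags. The cells of $\HH$ are congruent and form two $G^+$-orbits, so there are at most $300k$ orbits of flags under $G^+$.

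\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Cap off the boundary of $X$ with marked discs and choose a flag of $X$ as a root. This gives a rooted map of genus $g$ with at most $75k$ edges and some marked faces. These data and the $G^+$-orbit of the root determine $X$, because the position of a flag in the tessellation determines the positions of the neighbouring flags. The upper bound now follows from Lemmas~\ref{lem:maps} and~\ref{lem:poly}.

For the lower bound, take a trivalent map of genus $g$ with $n$ faces. Replace each vertex by a regular right-angled hexagon, and glue alternate sides as the edges prescribe. The result is a tiled surface of signature $(g,n)$, and its tiling determines the map. By Lemmas~\ref{lem:hex} and~\ref{lem:poly}, it suffices to find $k^{-C}4^kg^{2g}$ such maps.

For $g\geq1$, the number of rooted trivalent maps of genus $g$ with one face is \cite{WL}
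\[
\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}\geq k^{-C}\Bigl(\frac{12g}e\Bigr)^{2g}\geq k^{-C}(4g)^{2g}.
\]
If $n\geq2$, attach a planted plane binary tree with $n-1$ leaves to the middle of the root edge, and put a loop at each leaf. The number of these trees is a Catalan number, and is at least $k^{-C}4^n$. Each resulting map arises $O(k)$ times. For $g=0$, take a tree with $n-2$ leaves, and put a loop at each leaf and at the root.
\end{proof}

\subsection{Closing up the boundary}
To apply Theorem~\ref{thm:growth}, we turn surfaces with boundary into closed covers of $\HH/G^+$. We use the fact that a closed connected hyperbolic orbifold whose charts have transition maps in $G^+$ is $\HH/\Pi$ for a subgroup $\Pi<G^+$.

\begin{lem}\label{lem:close}
Let $a_L(k,n)$ be the number of OI surfaces of area $2\pi k$ with $n$ boundary components and lattice isometric to $L$. If this number is not zero, then uniformly in $L$ and in $n\le k/\sqrt{\log k}$,
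\begin{itemize}
\item[(i)] $a_L(k,n)\le e^{o(k)}\,s_{2k/\mu}(G^+)^{1/2}$;
\item[(ii)] $a_L(k,n)\le e^{o(k)}\,s_{k/\mu}(G^+)$, provided that $\mu\le1/6$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On each boundary component of $X$ choose a flag. Record its $G^+$-orbit and the number of edges of the component. Call the multiset of these $n$ records the \emph{type} of $X$. There are at most $\binom{300k+n}{n}\binom{75k}{n}=e^{o(k)}$ types.

Let $X$ and $X'$ have the same type, and match their boundary components accordingly. For a matched pair, some $\gamma\in G^+$ takes a lift of the chosen flag of $X'$ to a lift of the chosen flag of $X$. Then $\wX$ and $\gamma\wX'$ lie on the same side of a common boundary line $u^\perp$, and the two components correspond to the same translation along it. So $\wX$ and $r_u\gamma\wX'$ give charts for gluing $X$ to the mirror image of $X'$ along these components, with transition maps in $G^+$.

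Gluing all $n$ pairs gives a closed surface $\HH/\Pi$, where $\Pi$ has index $2k/\mu$ in $G^+$. The seam consists of $n$ closed geodesics, each determined by any one of its edges. So the ordered pair $(X,X')$ is determined by $\Pi$, by $n$ of at most $150k$ edges, and by a choice of side. The square of the number of surfaces of a given type is therefore at most $2\binom{150k}ns_{2k/\mu}(G^+)$.

(ii) For each boundary component choose a lift $u^\perp$ and, by Lemma~\ref{lem:small}, a half-turn $h\in G^+$ centred on it. Since $h$ inverts the translations along $u^\perp$, it induces a reflection of the boundary circle. \emph{Fold} the circle by identifying the points that this reflection exchanges. The sets $\wX$ and $h\wX$ give charts along the fold.

The result is a closed orbifold $\HH/\Pi$, where $\Pi$ has index $k/\mu$ in $G^+$. Its only cone points are the $2n$ ends of the folded arcs. We recover $X$ by cutting along these arcs, and each arc is determined by one flag. So $a_L(k,n)\le\binom{150k}{n}s_{k/\mu}(G^+)$.
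\end{proof}

\begin{prop}\label{prop:bad}
All but at most $(8k/e)^ke^{o(k)}$ of the OI surfaces of area $2\pi k$ are regular and primitive.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:uniform}, $N(g,n)\le C^kk^{k+2-n}$. So the signatures with $n>k/\sqrt{\log k}$ contribute $O(k^k)$ surfaces in all.

Next we count exceptional surfaces with $n\le k/\sqrt{\log k}$. By Lemma~\ref{lem:poly}, it suffices to bound $a_L(k,n)$ uniformly for $\mu\geq1/6$. If $\mu\geq2c$, then Lemma~\ref{lem:close}(i) and Theorem~\ref{thm:growth}(i) give the bound $e^{o(k)}(2ck/\mu)^k\le e^{o(k)}k^k$. If $\mu<2c$, then $G^+$ has one of finitely many signatures, so Theorem~\ref{thm:growth}(ii) applies uniformly. For $\mu\geq1/4$, Lemma~\ref{lem:close}(i) gives
\[
a_L(k,n)\le e^{o(k)}\Bigl(\frac{2k}{e\mu}\Bigr)^k\le e^{o(k)}\Bigl(\frac{8k}{e}\Bigr)^k .
\]
For $\mu=1/6$, Lemma~\ref{lem:close}(ii) gives $a_L(k,n)\le e^{o(k)}(6k/e)^k$.

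Finally, let $X$ be regular but not primitive, so that $G$ is the $(2,4,6)$ reflection group. The group $\Lambda$ of orientation-preserving isometries of $\wX$ preserves $L(X)$. So it lies in $G^+$, and contains $\Delta$ with some finite index $m\geq2$. The orientable orbifold $\wX/\Lambda$ has geodesic boundary and Euler characteristic $-t$, where $t=k/m$. We have $t\geq1/6$, the extreme case being a disc with cone points of orders $2$ and $3$. Also, $\Lambda$ is isomorphic to a noncocompact Fuchsian group of covolume $2\pi t$.

Folding the boundary of $\wX/\Lambda$ gives a cover of $\HH/G^+$ of degree $12t$. We recover $\wX/\Lambda$ by cutting along a subset of its $72t$ flags. Thus, given $t$, there are at most $2^{72t}s_{12t}(G^+)\le(C_1t)^t$ such orbifolds, where $C_1\geq6$ is a constant. By Theorem~\ref{thm:growth}(i) and $t\le k/2$, the number of $X$ with a given $m$ is at most
\[
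(C_1t)^t(cm)^k\le\bigl(ck\sqrt{C_1/t}\,\bigr)^k .
\]
This is at most $k^k$ if $t\geq c^2C_1$. The smaller values of $t$ involve a finite list of orbifolds that does not depend on $k$. By Theorem~\ref{thm:growth}(ii), each of them has at most $(m/e)^ke^{o(k)}$ covers of degree $m$. Since $m\le6k$, summing over $m$ completes the proof.
\end{proof}

Theorem~\ref{thm:typical} follows from Lemma~\ref{lem:hex} and Proposition~\ref{prop:bad}.

\section{Counting hexagonal surfaces}\label{sec:count}

\subsection{Connection with permutations}
In this section a \emph{tiled surface} is a surface together with a hexagon tiling. It may be disconnected and may have closed components. We count each tiled surface with weight $1/|\mathrm{Aut}|$, where $\mathrm{Aut}$ is its group of orientation-preserving automorphisms. Let $Z(k,n;b)$ be the total weight of those with area $2\pi k$, $n$ boundary components and $b$ boundary edges, and put $Z(k;b)=\sum_nZ(k,n;b)$.

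Such a surface has $2k$ hexagons. Let $\Omega$ be the set of their
\[
D=12k
\]
sides, oriented counterclockwise. Let $z$ send each side to the next side of its hexagon. Let $x$ be the involution that exchanges glued sides and fixes the set $A$ of the $b$ boundary sides. For $\omega\notin A$, the permutation $y=zx$ sends $\omega$ to the next side with the same initial vertex. There must be two corners at each boundary vertex and four at each interior vertex. This says exactly that
\begin{itemize}
\item $B=y(A)$ is disjoint from $A$, and $y(B)=A$;
\item all cycles of $y$ on $E=\Omega\setminus(A\cup B)$ have length $4$.
\end{itemize}
The boundary components are the cycles of $\sigma=y^2|_A$. Note that $b$ is even and $b\le D/2$. The total weight is $1/D!$ times the number of pairs $(x,y)$ of this form for which all cycles of $z=yx$ have length $6$.

Write $y=y_0y_1$, with $y_0$ supported on $A\cup B$ and $y_1$ on $E$. There are $D!/(D-2b)!$ choices of $(A,B,y_0)$, and for given $A$ each $\sigma\in\Sym(A)$ occurs equally often. Fix an involution $s$ that exchanges $A$ with $B$ and fixes $E$ pointwise. After conjugating by an element of $\Sym(B)$, we may assume that $y_0=s\sigma$.

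Now let $x$, $y_1$ and $\sigma$ be independent and random. Here $x$ is a uniform fixed-point-free involution of $B\cup E$, and $y_1$ is a uniform permutation of $E$ with all cycles of length $4$. The permutation $\sigma$ is either uniform among the elements of $\Sym(A)$ with $n$ cycles, or uniform in all of $\Sym(A)$. Put
\[
\Xi=\sum_{\lambda\vdash D}\chi_\lambda[6]\;\EE\,\chi_\lambda(s\sigma y_1x).
\]
A permutation of $M$ points with all cycles of length $m$ has a centralizer of order $q_m(M)=m^{M/m}(M/m)!$. By orthogonality of characters, the probability that all cycles of $s\sigma y_1x$ have length $6$ is $\Xi/q_6(D)$. For the two laws of $\sigma$ we therefore get, respectively,
\begin{equation}\label{eq:frobenius}
Z(k,n;b)=p_b(n)\,W_b\,\Xi\qquad\text{and}\qquad Z(k;b)=W_b\,\Xi,
\end{equation}
where
\[
W_b=\frac{(D-b)!}{q_2(D-b)\,q_4(D-2b)\,q_6(D)} .
\]

\subsection{The character estimate}
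Both $W_b$ and $\Xi$ are governed by the quantity
\[
R=\frac{D!\,(D-2b)!}{(D-b)!^2}=\prod_{i=0}^{b-1}\Bigl(1-\frac{b}{D-i}\Bigr)^{-1}\geq e^{b^2/D}.
\]
We will see that $W_b/W_0$ is about $R^{-1/4}$, while the error in $\Xi$ is $o(R^{1/5})$.

Fix $\lambda\vdash D$. For $\alpha\vdash D-b$, $\beta\vdash D-2b$ and $\theta\vdash b$, put $r_{\alpha\beta\theta}=c^\lambda_{\alpha\theta}\,c^\alpha_{\beta\theta}$. This number vanishes unless $\beta\subset\alpha\subset\lambda$ and $\theta\subset\lambda$.

\begin{lem}\label{lem:key}
We have
\[
\bigl|\EE\,\chi_\lambda(s\sigma y_1x)\bigr|\le\sum_{\alpha,\beta,\theta}\frac{|\chi_\alpha[2]|}{d_\alpha}\,\bigl|\chi_\beta[4]\bigr|\,\bigl|\EE\chi_\theta(\sigma)\bigr|\;r_{\alpha\beta\theta}^{3/2}\Bigl(\frac{R\,d_\alpha^2}{d_\lambda d_\beta}\Bigr)^{1/5}.
\]
\end{lem}

\begin{proof}
Let $H=\Sym(B\cup E)$. Let $e_\alpha$, $e_\beta$, $e^A_\theta$ and $e^B_\theta$ be the primitive central idempotents of $H$, $\Sym(E)$, $\Sym(A)$ and $\Sym(B)$. They commute with each other. In the group algebra,
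\[
\EE x=\sum_\alpha\frac{\chi_\alpha[2]}{d_\alpha}e_\alpha,\qquad
\EE y_1=\sum_\beta\frac{\chi_\beta[4]}{d_\beta}e_\beta,\qquad
\EE\sigma=\sum_\theta\frac{\EE\chi_\theta(\sigma)}{d_\theta}e^A_\theta .
\]
So we must estimate $\chi_\lambda(se^A_\theta e_\beta e_\alpha)/(d_\theta d_\beta)$.

Identify $\Sym(A)$ with $\Sym(B)$ through $s$, and split $V_\lambda$ into isotypic components $(\theta,\theta',\beta)$ under $\Sym(A)\times\Sym(B)\times\Sym(E)$. The operator $e_\alpha$ commutes with this group, while $s$ maps the component $(\theta,\theta',\beta)$ onto $(\theta',\theta,\beta)$. Hence only the component
\[
V_\theta\otimes V_\theta\otimes V_\beta\otimes M
\]
contributes to the trace, where $M$ is the multiplicity space. By Schur's lemma, $e_\alpha$ acts there through an orthogonal projection $P$ of $M$. Its rank is $r=r_{\alpha\beta\theta}$, as we see by restricting first to $\Sym(A)\times H$. Likewise, $s$ acts as the flip of the first two factors tensored with a unitary operator $J$ of $M$. The flip has trace $d_\theta$, so
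\[
\chi_\lambda(se^A_\theta e_\beta e_\alpha)=d_\theta d_\beta\tr(JP).
\]
Put $P'=JPJ^{-1}$. The operator $PJP=PP'J$ has rank at most $r$, norm at most $1$, and squared Hilbert--Schmidt norm $\tr(PP')$. Therefore
\begin{equation}\label{eq:two}
|\tr(JP)|\le\min\bigl\{r,\ \sqrt{r\tr(PP')}\bigr\}.
\end{equation}

To bound $\tr(PP')$, put $f=e_\alpha e^B_\theta e_\beta\in\mathbb{C}[H]$ and $f'=sfs$. The product $ff'$ contains the factors $e^A_\theta$, $e^B_\theta$ and $e_\beta$, which commute with $e_\alpha$ and $se_\alpha s$. So
\[
\chi_\lambda(ff')=d_\theta^2d_\beta\tr(PP').
\]
Both $f$ and $f'$ are self-adjoint idempotents, so $\chi_\xi(ff')\geq0$ for every $\xi\vdash D$. Also $H\cap sHs=\Sym(E)$, and $f$ and $f'$ have the same coefficients on $\Sym(E)$. Taking the trace in the regular representation of $\Sym(\Omega)$ gives
\[
d_\lambda\chi_\lambda(ff')\le\sum_{\xi\vdash D}d_\xi\chi_\xi(ff')=D!\sum_{h\in\Sym(E)}f(h)f(h^{-1}).
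\]
By Fourier inversion in $H$, the coefficient of $h\in\Sym(E)$ in $f$ is
\[
f(h)=\frac{d_\alpha}{(D-b)!}\,\chi_\alpha(e^B_\theta e_\beta h^{-1})=\frac{d_\alpha}{(D-b)!}\,c^\alpha_{\beta\theta}\,d_\theta\,\chi_\beta(h^{-1}).
\]
Since $\sum_h\chi_\beta(h)^2=(D-2b)!$, the last three formulas give
\[
\tr(PP')\le(c^\alpha_{\beta\theta})^2\rho,\qquad\text{where }\rho=\frac{R\,d_\alpha^2}{d_\lambda d_\beta}.
\]
If $r\neq0$, then $c^\alpha_{\beta\theta}\le r$. So \eqref{eq:two} yields $|\tr(JP)|\le r^{3/2}\min\{1,\rho^{1/2}\}\le r^{3/2}\rho^{1/5}$.
\end{proof}

The multiplicities in this bound are harmless when $\sigma$ has few cycles.

\begin{lem}\label{lem:mult}
Let $1\le n\le K\log D$, and let $w_\theta$ be the maximum of $|\chi_\theta|$ on permutations with at most $n$ cycles. As $D\to\infty$, uniformly in $b$, $n$ and $\lambda$ with $d_\lambda>1$,
\[
\sum_{\alpha,\beta,\theta}w_\theta\,r_{\alpha\beta\theta}^{3/2}\le d_\lambda^{\,o(1)}.
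\]
\end{lem}

\begin{proof}
Transposing all partitions changes nothing, so assume that the first row of $\lambda$ is at least as long as the first column. Let $j\geq1$ be the number of boxes below the first row. A subpartition of $\lambda$ of a given size is determined by its boxes below the first row. By the usual bound for the partition function, the number of subpartitions of any given size is therefore at most $S=\min\{2^j,e^{C\sqrt j}\}$. In particular, the sum has at most $S^3$ nonzero terms.

\emph{Case 1: $j\le(\log D)^3$.} A filling of a subdiagram of $\lambda$ with weakly increasing rows and given content is determined by its entries below the first row. So the Murnaghan--Nakayama rule gives $w_\theta\le n^j$. The Littlewood--Richardson rule gives $r_{\alpha\beta\theta}\le(j+1)^{2j}$, as $\theta$ has at most $j+1$ rows. The sum is thus at most $(8n(j+1)^3)^j=(\log D)^{O(j)}$. On the other hand, the standard tableaux whose first row starts with $1,\dots,j$ show that $d_\lambda\geq\binom{D-j}{j}\geq D^{j/2}$ for large $D$.

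\emph{Case 2: $j>(\log D)^3$.} The Murnaghan--Nakayama rule expresses $\chi_\theta$ as a signed count of chains of at most $n$ subpartitions of prescribed sizes, so $w_\theta\le S^n$. If $w_\theta\neq0$, then $\theta$ is a union of at most $n$ rim hooks, and so has at most $n$ boxes on its main diagonal. It can then be built from $n$ rows followed by $n$ columns. By Pieri's rule, its Schur function occurs in a product of $2n$ complete or elementary symmetric functions. By Pieri's rule again, each of $c^\lambda_{\alpha\theta}$ and $c^\alpha_{\beta\theta}$ is at most a number of chains of $2n$ subpartitions of $\lambda$ of prescribed sizes. So $r_{\alpha\beta\theta}\le S^{4n}$, and the sum is at most $S^{7n+3}\le e^{Cn\sqrt j}=e^{o(j)}$.

It remains to see that $d_\lambda\geq2^{j/4}$. Let $\lambda$ have $m$ nonempty antidiagonals. Filling them one after another, each in any order, gives $d_\lambda\geq2^{D-m}$. We have $m=a+a'-1$ for some box $(a,a')$ of $\lambda$. If $a=1$ or $a'=1$, then $m\le D-j$. Otherwise $m\le\frac34aa'\le\frac34D$. In both cases $D-m\geq j/4$.
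\end{proof}

\begin{prop}\label{prop:local}
Put $\kappa_k=(12k/e)^k/(2\sqrt3\,\pi k)$. Then $Z(k;0)=O(\kappa_k)$. As $k\to\infty$, uniformly in even $b\geq2$ and in $1\le n\le K\log k$,
\begin{align*}
Z(k,n;b)&=\kappa_k\,p_b(n)\Bigl(\bigl(1+(-1)^{k+n}\bigr)e^{-b^2/(4D)}+o(1)\,e^{-b^2/(40D)}\Bigr),\\
Z(k;b)&=\kappa_k\Bigl(e^{-b^2/(4D)}+o(1)\,e^{-b^2/(40D)}\Bigr).
\end{align*}
\end{prop}

\begin{proof}
For $b>D/2$ the left sides vanish and the claim is clear. So let $b\le D/2$.

The trivial character contributes $1$ to $\Xi$. The sign of $y_1x$ is $(-1)^{(D-2b)/4+(D-b)/2}=(-1)^k$. The sign of $s\sigma$ is $(-1)^n$ if $\sigma$ has $n$ cycles, and a product of $2k$ cycles of length $6$ is even. So the sign character contributes $(-1)^{k+n}$ for the first law of $\sigma$. For the second law it contributes $0$ if $b\geq2$.

For either law, Lemma~\ref{lem:mult} applies with $|\EE\chi_\theta(\sigma)|\le w_\theta$. Indeed, for the second law $\EE\chi_\theta(\sigma)$ vanishes unless $\chi_\theta$ is trivial, so we may take $n=1$. Apply Theorem~\ref{thm:char}(i) with $\epsilon=1/120$. For $\beta\subset\alpha$ we have $d_\beta\le d_\alpha$, and so
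\begin{align*}
\bigl|\chi_\lambda[6]\bigr|\,\frac{|\chi_\alpha[2]|}{d_\alpha}\,\bigl|\chi_\beta[4]\bigr|\Bigl(\frac{d_\alpha^2}{d_\lambda d_\beta}\Bigr)^{1/5}
&\le C\,d_\lambda^{-1/30+\epsilon}\,d_\alpha^{-1/10+\epsilon}\,d_\beta^{1/20+\epsilon}\\
&\le C\,d_\lambda^{-1/40}.
\end{align*}
By Lemmas~\ref{lem:key} and~\ref{lem:mult} and Theorem~\ref{thm:char}(ii), the $\lambda$ with $d_\lambda>1$ contribute to $\Xi$ at most
\[
CR^{1/5}\sum_{d_\lambda>1}d_\lambda^{-1/60}=o(R^{1/5}).
\]

By Stirling's formula, $q_m(M)\sim\sqrt{2\pi M/m}\,(M/e)^{M/m}$. This gives
\[
W_0\sim\frac{\sqrt{48}}{2\pi D}\Bigl(\frac De\Bigr)^{D/12}=\kappa_k,
\qquad
\frac{W_b}{W_0}\le C\Bigl(\frac{D}{D-2b+1}\Bigr)^{3/8}R^{-1/4}.
\]
It also gives $W_b/W_0\sim R^{-1/4}\sim e^{-b^2/(4D)}$, uniformly for $b\le D^{3/5}$. Since $R^{-1/20}\le e^{-b^2/(20D)}$, we have for all $b$
\[
W_b\,R^{1/5}\le C\kappa_k\,e^{-b^2/(40D)} .
\]
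Inserting these estimates in \eqref{eq:frobenius} proves the claim for $b\le D^{3/5}$. For larger $b$ we have $R\to\infty$, so both $W_b$ and $\kappa_ke^{-b^2/(4D)}$ are absorbed by the error term.
\end{proof}

\subsection{The number of OI surfaces}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:area}]
Put $Z_k=\sum_bZ(k;b)$ and $Z_{k,n}=\sum_bZ(k,n;b)$. Summing Proposition~\ref{prop:local} over even $b$ gives
\begin{equation}\label{eq:total}
Z_k\sim\frac{\kappa_k}2\int_0^\infty e^{-t^2/(4D)}dt=\kappa_k\sqrt{3\pi k}=\frac1{2\sqrt{\pi k}}\Bigl(\frac{12k}e\Bigr)^k,
\end{equation}
and the closed surfaces contribute only $O(\kappa_k)$. Since $e^{2\tau}=4D$, Lemma~\ref{lem:sum} with $a=1$ and $a=1/10$ gives
\begin{equation}\label{eq:signature}
Z_{k,n}\sim\kappa_k\,\frac{\tau^n}{n!}\,\frac{\Gamma(1+\frac n{2\tau})}{\Gamma(1+\frac n\tau)}
\end{equation}
uniformly for $1\le n\le K\log k$ with $n\equiv k\pmod 2$. In particular, $Z_{k,n}=O(\kappa_k\tau^n/n!)$ for all $0\le n\le K\log k$.

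We now discard the disconnected surfaces. Such a surface has a component of area $2\pi j$ with $1\le j\le k/2$. By \eqref{eq:total} and the definition of $\kappa_k$,
\[
Z_j\,\kappa_{k-j}\le C\kappa_k\,(j/k)^j .
\]
So the disconnected surfaces contribute at most $\sum_{j\le k/2}Z_jZ_{k-j}=O(Z_k/k)$ to $Z_k$. To $Z_{k,n}$ they contribute at most
\[
\sum_{j\le k/2}\ \sum_{i\le\min\{n,6j\}}Z_{j,i}\,Z_{k-j,n-i}.
\]
Using the bound above with $2K$ in place of $K$, we have
\[
Z_{k-j,n-i}\le C\kappa_{k-j}\frac{\tau^{n-i}}{(n-i)!}\le C\kappa_{k-j}\frac{\tau^n}{n!}\Bigl(\frac n\tau\Bigr)^i,
\]
and $(n/\tau)^i\le\min\{C^j,k^C\}$. Since $\sum_{1\le j\le k/2}\min\{C^j,k^C\}(j/k)^j=O(1/k)$, the contribution is $O(Z_{k,n}/k)$. Thus \eqref{eq:total} and \eqref{eq:signature} hold for connected tiled surfaces with nonempty boundary.

Each of these is OI by Lemma~\ref{lem:hex}. A regular primitive OI surface has exactly one hexagon tiling and no nontrivial orientation-preserving isometry, so it is counted with weight exactly $1$. By Proposition~\ref{prop:bad}, there are at most $(8k/e)^ke^{o(k)}$ other OI surfaces. By Lemma~\ref{lem:poly}, each of them is counted with weight at most $k^C$. Both \eqref{eq:total} and \eqref{eq:signature} are at least $k^{-C}(12k/e)^k$, so these other surfaces are negligible. This proves Theorem~\ref{thm:area} and the first formula of Theorem~\ref{thm:main}.

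For fixed $n$, we have $\tau\sim\frac12\log g$ and $(12k/e)^k\sim(24g/e)^{2g}(24g)^{n-2}$. This gives the second formula.
\end{proof}

\begin{remark}
The moduli space $\mathcal M_{g,n}$ of \cite{DL} labels the boundary components. A primitive surface has $n!$ inequivalent labellings. So, in the range of Theorem~\ref{thm:main}, the number of OI points of $\mathcal M_{g,n}$ is asymptotic to $n!\,N(g,n)$.
\end{remark}

\begin{remark}
Each boundary edge has length $\arcosh2$. Proposition~\ref{prop:local} and the last proof therefore show that, for a uniformly random OI surface $X$ of area $2\pi k$, the ratio $\ell(\partial X)/(\sqrt{24k}\,\arcosh2)$ converges in law to the absolute value of a standard normal variable.
\end{remark}

\end{document}
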